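\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{ytableau}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\quinv}{quinv}
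\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Std}{Std}

\title{Monomial Bases below the Top Degree\\ of the Garsia--Haiman Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chou constructed monomial bases for the top $t$-degree component of the Garsia--Haiman module $V_\mu$, and asked whether the fibers of the Carlsson--Chou shuffle map lead to bases of the lower components. We extend his flag basis downwards. If any two column heights of $\mu$ differ by at least $g$, we obtain explicit monomial bases of the top $g+1$ components. For every $\mu$ we determine exactly how many consecutive components, counted from the top, have a basis whose $\yv$-parts are the shuffles of descent monomials. In particular, the whole module has such a basis if and only if $\mu$ is a hook or has at most two rows. The proofs combine orbit harmonics, compression of finite point sets, and the queue inversion formula for modified Macdonald polynomials.
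\end{abstract}

\section{Introduction}

Let $R=\C[x_1,\dots,x_n,y_1,\dots,y_n]$, and let $\mu\vdash n$. Put $\Delta_\mu=\det(x_i^ay_i^b)$, where $i\in[n]$ and $(a,b)$ runs over the pairs of nonnegative integers with $a<\mu_{b+1}$. The \emph{Garsia--Haiman module} \cite{GH93} is
\[
 V_\mu=R/J_\mu,\qquad J_\mu=\{f\in R: f(\partial\xv,\partial\yv)\Delta_\mu=0\}.
\]
Haiman \cite{Hai01} proved that it has dimension $n!$ and bigraded Frobenius characteristic $\Ht_\mu(X;q,t)$, where $q$ records $\xv$-degree and $t$ records $\yv$-degree. The monomials span $V_\mu$, but the theorem does not say which of them to keep.

\begin{prob}\label{prob:main}
Give a combinatorial rule that selects a basis of $V_\mu$ consisting of monomials.
\end{prob}

For hooks, rules were found by Aval \cite{Ava00} and Adin--Remmel--Roichman \cite{ARR08}, among others, and for two columns by Assaf--Garsia \cite{AG09}. For general $\mu$, write $V_\mu^{[j]}$ for the component of $\yv$-degree $j$, so that $0\le j\le N:=n(\mu)$. The bottom component is a Garsia--Procesi ring, with the monomial bases of \cite{GP92} and \cite{CC24}. The top component was treated, up to transposition, by Aval \cite[Section~5]{Ava00}. Recently Chou \cite{Cho26} gave two monomial bases of $V_\mu^{[N]}$, the Haglund basis and the flag basis, both indexed by column-strict fillings. He proposed reaching the lower components through the fibers of the shuffle map of \cite{CC24}; see \cite[Problem~5.1]{Cho26}.

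In this paper we carry out that proposal, and find the degree at which it stops working. Let $\sigma$ be a bijective filling of $\mu$ by $[n]$. The \emph{level} of an entry is the number of descents weakly below it in its column, and $\lev(\sigma)$ lists the levels of $1,\dots,n$. Thus $\yv^{\lev(\sigma)}$ is the product of the Garsia--Stanton descent monomials of the columns, its degree is $\maj(\sigma)$, and $\sigma\mapsto\lev(\sigma)$ is the shuffle map.

The $\xv$-exponents come from a counting rule. Fix $\beta$, and represent each filling with $\lev(\sigma)=\beta$ by the word whose $i$th letter is the column containing $i$. Visit the positions $i$ in increasing order of level, and in increasing order within a level. At position $i$, replace the $i$th letter of every word by the number of words that have a smaller $i$th letter and agree with it elsewhere. The word that $\sigma$ ends up with is $\code(\sigma)$, and we set
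\[
 \mathfrak m_\sigma:=\xv^{\code(\sigma)}\yv^{\lev(\sigma)}.
\]

\begin{example}
For $\mu=(2,2)$ there are twelve fillings with $\maj(\sigma)=1$. Their level words are $0100$, $0010$ and $0001$, and their monomials are
\[
 y_2\{1,x_2\},\qquad y_3\{1,x_3\}\{1,x_2\},\qquad y_4\{1,x_4\}\{1,x_2,x_3\}.
\]
\end{example}

Let $\delta(\mu)$ be the smallest of the following numbers, or $\infty$ if there are none:
\begin{itemize}
\item the differences $h-h'$, where $h>h'\ge2$ are column heights of $\mu$;
\item the number $3$, if two columns of $\mu$ have the same height $h\ge3$.
\end{itemize}

\begin{mainthm}[Extended flag basis]\label{thm:A}
Let $0\le d\le\delta(\mu)$. If two columns of $\mu$ have the same height $h\ge3$, assume also that $d\ne3$. Then the monomials $\mathfrak m_\sigma$ with $\maj(\sigma)=N-d$ descend to a basis of $V_\mu^{[N-d]}$.
\end{mainthm}

For $d=0$ this is Chou's flag basis \cite[Theorem~B]{Cho26}. The number of components covered is unbounded, however many columns $\mu$ has. For instance, column heights $(kg,\dots,2g,g)$ give the top $g+1$ components. For every rectangle the theorem covers at least the top three. Transposing $\mu$ gives the same statements for the top $q$-degrees.

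The number $\delta(\mu)$ is exact, even if arbitrary polynomials in $\xv$ are allowed. Call a basis of $V_\mu^{[j]}$ a \emph{shuffle basis} if it has the form
\[
 \{f_\sigma(\xv)\,\yv^{\lev(\sigma)}:\maj(\sigma)=j\},\qquad f_\sigma\in\C[\xv].
\]

\begin{mainthm}[Exact threshold]\label{thm:B}
For every $d\le\delta(\mu)$, the component $V_\mu^{[N-d]}$ has a shuffle basis consisting of monomials. If $\delta(\mu)$ is finite, then $V_\mu^{[N-\delta(\mu)-1]}$ has no shuffle basis.
\end{mainthm}

In the one degree that Theorem~\ref{thm:A} excludes, we construct an explicit basis in which some elements are a monomial times a linear form. The monomial basis is then extracted from it non-constructively.

\begin{maincor}\label{cor:C}
Every component of $V_\mu$ has a shuffle basis if and only if $\mu$ is a hook or has at most two rows.
\end{maincor}

Indeed, these are exactly the shapes with $\delta(\mu)=\infty$. We do not solve Problem~\ref{prob:main} in general. Corollary~\ref{cor:C} shows that a general solution must use $\yv$-parts other than those given by the shuffle map.

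As in \cite{Cho26}, the proof of Theorem~\ref{thm:A} starts from triangularity in $\yv$ and interpolation in $\xv$; filtering by the descent order goes back to Carlsson--Oblomkov \cite{CO18}. Below the top degree two difficulties appear. A column may have several entries on one level, so the fibers of the shuffle map are no longer enumerated by independent choices. Moreover, levels no longer agree with rows, so the resulting degrees are not the usual statistics on fillings. We resolve the first difficulty by showing that compression preserves a small family of constraints from one level to the next. For the second, it suffices to compare \emph{sums} of degrees, which can be done two columns at a time.

Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:basis} constructs the bases, and Section~\ref{sec:sharp} proves the negative half of Theorem~\ref{thm:B}. We close with two open problems.

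\section{Background}\label{sec:background}

\subsection{Combinatorial preliminaries}

We write $[\mathcal P]$ for the indicator of a statement $\mathcal P$. Diagrams are drawn in French notation. The columns of $\mu$ are numbered $1,\dots,k$ and have heights $h_1\ge\dots\ge h_k$. Rows are numbered from $0$. All fillings are bijections onto the set $[n]$ of \emph{labels}, and $\sigma_{c,r}$ is the entry in column $c$ and row $r$.

A cell $(c,r)$ with $r\ge1$ is a \emph{descent} if $\sigma_{c,r}>\sigma_{c,r-1}$, and an \emph{ascent} otherwise. Its \emph{size} is $h_c-r$. The sizes of the descents add up to $\maj(\sigma)$. The sizes of the ascents add up to $N-\maj(\sigma)$, which we call the \emph{codegree} of $\sigma$.

\begin{example}
The filling
\[
\begin{ytableau} 3\\ 5&1\\ 2&4\end{ytableau}
\]
has one ascent of size $1$ in each column. Its codegree is $2$, and its level word is $00101$.
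\end{example}

We refer to columns also as \emph{colors}. The \emph{coloring} of $\sigma$ is the map $w:[n]\to[k]$ sending each label to its column. A filling is determined by its level word and its coloring, because a column lists its labels by increasing level, and in decreasing order within each level. Let $S_\beta$ be the set of colorings of the fillings with level word $\beta$.

Given $\beta$, put $L_l=\{i:\beta_i=l\}$. The \emph{deadline} of a color on level $l$ is its largest label in $L_{l+1}$, or $\infty$ if it has none. Then $w\in S_\beta$ if and only if each color $c$ is used $h_c$ times and
\begin{equation}\label{eq:deadline}
\text{each color occurring in $L_{l+1}$ has a label in $L_l$ smaller than its deadline}
\end{equation}
for every $l\ge0$.

\subsection{Modified Macdonald polynomials}

Set $\sigma_{c,h_c}=\infty$. The \emph{queue inversion} number of $\sigma$ is the sum over $c<c'$ of
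\begin{equation}\label{eq:quinv}
 \quinv_{c,c'}(\sigma)=\sum_{0\le r<h_{c'}}\Big([\sigma_{c,r}<\sigma_{c',r}]-[\sigma_{c,r+1}<\sigma_{c',r}]+[\sigma_{c,r+1}<\sigma_{c,r}]\Big).
\end{equation}
The $r$th summand is $1$ if $(\sigma_{c,r},\sigma_{c',r},\sigma_{c,r+1})$ is a cyclic rotation of an increasing triple, and $0$ otherwise. Haiman's theorem \cite{Hai01} and the formula of Ayyer--Mandelshtam--Martin \cite{AMM23} for $\Ht_\mu$ together give the following.

\begin{thm}[\cite{Hai01,AMM23}]\label{thm:hilb}
The bigraded Hilbert series of $V_\mu$ is $\sum_\sigma q^{\quinv(\sigma)}t^{\maj(\sigma)}$, summed over the $n!$ fillings of $\mu$.
\end{thm}

\subsection{Compression of point sets}

Let $S\subseteq\Z^L$ be a finite set of words. To \emph{compress} $S$ at $i\in L$ is to replace, simultaneously for all $w\in S$, the letter $w_i$ by the number of $w'\in S$ that agree with $w$ outside $i$ and have $w'_i<w_i$. This map is injective. Given an ordering $i_1,i_2,\dots$ of $L$, let $\Std(S)$ be the result of compressing at $i_1$, then at $i_2$, and so on. We always order labels by level, and increasingly within a level. Thus the codes of the introduction form the set $\Std(S_\beta)$.

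Let $S_c$ be the set of words of $S$ with letter $c$ in the last position, with that letter deleted. Directly from the definition,
\begin{equation}\label{eq:recursion}
 (e,a)\in\Std(S)\iff 0\le a<\#\{c:e\in\Std(S_c)\}.
\end{equation}

\begin{thm}[{Cerlienco--Mureddu \cite{CM95}; see \cite{FRR06} and \cite[Theorem~2]{Mes20}}]\label{thm:CM}
Let $\alpha_1,\dots,\alpha_k$ be distinct elements of a field, let $S\subseteq[k]^L$, and put $\alpha_w=(\alpha_{w_i})_{i\in L}$. The monomials $\xv^e$ with $e\in\Std(S)$ are the standard monomials of the vanishing ideal of $\{\alpha_w:w\in S\}$, for the lexicographic order with $x_{i_1}>x_{i_2}>\cdots$.
\end{thm}

Hence these monomials form a basis of the functions on $S$. It also follows that $\Std(S)$ is unchanged by renaming the colors, and that $S\subseteq S'$ implies $\Std(S)\subseteq\Std(S')$.

\section{Orbit harmonics and the extended flag basis}\label{sec:basis}

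\subsection{Separating the columns}

Let $P=\C[\alpha_1,\dots,\alpha_k]$, with fraction field $K$, and give each $\alpha_c$ the same bidegree as the $x_i$. For a coloring $w$ that uses each color $c$ exactly $h_c$ times, let $I_w$ be the ideal generated by the elementary symmetric polynomials in the $\yv$-variables of each color. Define a $P[\yv]$-algebra map
\[
 \Phi:P[\xv,\yv]\longrightarrow\bigoplus_w P[\yv]/I_w,\qquad x_i\longmapsto(\alpha_{w_i})_w .
\]
The target is free over $P$ of rank $n!$. Let $M_\mu$ be the image of $\Phi$, and $M_\mu^{[j]}$ its part of $\yv$-degree $j$. The next statement is a form of the orbit harmonics theorem of Garsia and Haiman \cite{GH96}; compare also the fusion product description in \cite{KM26}.

\begin{prop}\label{prop:free}
The $P$-module $M_\mu$ is free, and setting $\alpha=0$ induces an isomorphism $M_\mu/(\alpha)M_\mu\cong V_\mu$.
\end{prop}

\begin{proof}
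Let $\Theta=\det(e^{\alpha_cx_i}y_i^r)$, with rows indexed by labels $i$ and columns by cells $(c,r)$. By Laplace expansion, $\Theta$ is a signed sum over $w$ of $\exp(\sum_i\alpha_{w_i}x_i)$ times a product of Vandermonde determinants in $\yv$, one for each color. So $\ker\Phi$, acting by differentiation, kills $\Theta$.

For each $r$, replace the functions $e^{\alpha_1x},e^{\alpha_2x},\dots$ by their successive divided differences in $\alpha$. This divides $\Theta$ by a nonzero element of $P$. The result $\Theta'$ is a power series over $P$ whose value at $\alpha=0$ is a nonzero multiple of $\Delta_\mu$. Hence $M_\mu/(\alpha)M_\mu$ surjects onto $V_\mu$. Moreover, the constant term of $f(\partial\xv,\partial\yv)\Theta'$ defines a homogeneous $P$-linear map $\theta:M_\mu\to P$.

Let $f_1,\dots,f_{n!}\in R$ be a bihomogeneous basis of $V_\mu$. The determinant of $(\theta(f_if_j))$ is homogeneous, and it is nonzero at $\alpha=0$ by the definition of $J_\mu$. It is therefore a nonzero constant. So the $f_i$ are independent in $M_\mu$, and every $f\in M_\mu$ is a $K$-linear combination of them. The coefficients are obtained by applying the inverse matrix to $(\theta(ff_j))_j$, so they lie in $P$.
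\end{proof}

\begin{cor}\label{cor:criterion}
For each $\sigma$ with $\maj(\sigma)=j$, let $F_\sigma\in R$ be bihomogeneous of $\yv$-degree $j$. Suppose that the $\Phi(F_\sigma)$ are independent over $K$, and that $\sum_\sigma\deg_\xv F_\sigma=\sum_\sigma\quinv(\sigma)$. Then the $F_\sigma$ form a basis of $V_\mu^{[j]}$.
\end{cor}

\begin{proof}
Expand the $\Phi(F_\sigma)$ in a homogeneous $P$-basis of $M_\mu^{[j]}$. By Theorem~\ref{thm:hilb}, the matrix is square and its determinant is homogeneous of degree $0$. The determinant is nonzero, so it remains nonzero at $\alpha=0$.
\end{proof}

\subsection{Level-word triangularity}

For $\beta\in\Z_{\ge0}^n$ put $\|\beta\|^2=\sum_i\beta_i^2$ and $s_j(\beta)=\sum_{i:\,\beta_i\ge j}i$. For words with the same sum, write $\gamma\prec\beta$ if $\|\gamma\|<\|\beta\|$, or if $\|\gamma\|=\|\beta\|$ and $s_j(\gamma)\ge s_j(\beta)$ for all $j$ with at least one strict inequality. This is a strict partial order. Let $\langle w,\beta\rangle$ be the class of $\yv^\beta$ in the summand $K[\yv]/I_w$.

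\begin{lem}\label{lem:triangular}
The elements $\langle w,\beta\rangle$ with $w\in S_\beta$ form a basis of $\bigoplus_wK[\yv]/I_w$. For every word $\beta$ and every $f\in P[\xv]$,
\[
 \Phi(f\yv^\beta)=\sum_{w\in S_\beta}f(\alpha_w)\langle w,\beta\rangle+\big(\text{a combination of basis elements }\langle w,\gamma\rangle\text{ with }\gamma\prec\beta\big).
\]
\end{lem}

\begin{proof}
This is the straightening law for descent monomials \cite{GS84,All94}. Suppose that \eqref{eq:deadline} fails for a color $c$ and a level $l$. Let $U$ be the set of labels of color $c$ and level greater than $l$. Multiply $\yv^\beta/\prod_{i\in U}y_i$ by the elementary symmetric polynomial of degree $|U|$ in the variables of color $c$. The product lies in $I_w$ and contains $\yv^\beta$ once. Each other term either has smaller norm, or exchanges some labels of level $l+1$ for labels of level $l$. The latter labels are larger, so such an exchange increases $s_{l+1}$ and fixes the other $s_j$. By induction, $\yv^\beta$ reduces modulo $I_w$ to monomials $\yv^\gamma$ with $\gamma\prec\beta$ and $w\in S_\gamma$. So the $n!$ listed elements span, and therefore form a basis.
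\end{proof}

By Theorem~\ref{thm:CM}, the $\Phi(\mathfrak m_\sigma)$ are thus independent over $K$, in every degree. It remains to add up their $\xv$-degrees.

\subsection{Compression on one level}

\begin{defn}\label{def:level}
A \emph{level problem} is a set $\Sigma$ of colorings of a finite set $L$ of labels, specified as follows. There are some \emph{ordinary} colors. Each has a deadline and may be used at most once, on a label smaller than its deadline. We write $u(i)$ for the number of these deadlines that exceed $i$. There is also a weakly decreasing \emph{bound} $f:L\to\Z_{\ge0}$, which is used in one of two ways.
\begin{description}
\item[Kind I.] There is one further, \emph{distinguished} color. For each $i$, it is used on at most $f(i)$ labels $\ge i$.
\item[Kind II.] There is a \emph{pool} of further colors, each with a capacity of one or two uses. A label \emph{exhausts} a pool color if that color is used to capacity and the label is its smallest one. For each $i$, at most $f(i)$ labels $\ge i$ are exhausting.
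\end{description}
\end{defn}

Color the labels in decreasing order. A color is \emph{available} at $i$ if assigning it to $i$ respects the rules on the labels $\ge i$. In kind I, the distinguished color has priority over the ordinary colors. In kind II, pool colors with two uses left come first, then ordinary colors, then pool colors with one use left. Ties are broken by any fixed order. Let $\cost_i(w)$ be the number of available colors that have priority over $w_i$. This rule is modelled on the recursion of Garsia and Procesi \cite{GP92}.

\begin{lem}\label{lem:greedy}
The map $w\mapsto(\cost_i(w))_{i\in L}$ is a bijection from $\Sigma$ to $\Std(\Sigma)$. The set $\Std(\Sigma)$ depends on the deadlines only through $u$, and grows weakly with $u$. In kind I, a vector $e\in\Z_{\ge0}^L$ lies in $\Std(\Sigma)$ if and only if
\begin{equation}\label{eq:ineq}
 e_i+\rho(i)\le u(i)+F(i)\quad\text{for all }i\in L,\qquad
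 F(i):=\min\Big\{f(i)-1,\ \min_{j>i}\big(f(j)+z(i,j)\big)\Big\}.
\end{equation}
Here $\rho(i)$ counts the labels greater than $i$, the number $z(i,j)$ counts the labels $a$ with $i<a<j$ and $e_a=0$, and $j$ ranges over $L\cup\{\infty\}$ with $f(\infty)=0$.
\end{lem}

\begin{proof}
Increasing $u$ enlarges $\Sigma$, up to renaming the ordinary colors. This gives the second assertion. For the others we use induction on $|L|$. Giving an available color to the largest label $i_0$ leaves a level problem of the same kind, which we call a \emph{child}. By \eqref{eq:recursion}, the first assertion follows if the sets $\Std$ of the children decrease weakly in order of priority.

In kind I, the distinguished child exists when $f(i_0)\ge1$ and has data $(u,f-1)$. The $u(i_0)$ ordinary children have data $(u-1,f)$. By induction, the inequalities for a child read
\[
 e_i+\rho(i)\le u(i)+\min\Big\{f(i)-1,\ \min_{i<j<i_0}\big(f(j)+z(i,j)\big),\ z(i,i_0)+\varepsilon\Big\},
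\]
with $\varepsilon=1$ for the distinguished child and $\varepsilon=0$ for the others. So the children are nested. In \eqref{eq:ineq}, the minimum of the terms $j=i_0$ and $j=\infty$ is $z(i,i_0)+[e_{i_0}=0\text{ and }f(i_0)\ge1]$. The inequality at $i_0$ says that $e_{i_0}$ is less than the number of children. This proves \eqref{eq:ineq}.

In kind II, write $(a,b,u,f)$ for the set $\Std$ of the problem with $a$ pool colors of capacity two and $b$ of capacity one. In order of priority, its children are
\[
\begin{array}{ll}
 (a-1,b+1,u,f), & a\text{ times},\\
 (a,b,u-1,f), & u(i_0)\text{ times},\\
 (a,b-1,u,f-1), & b\cdot[f(i_0)\ge1]\text{ times}.
\end{array}
\]
We use three inclusions, each asserted when both sides are defined:
\begin{align}
 (a,b,u-1,f)&\subseteq(a-1,b+1,u,f),\label{eq:inc1}\\
 (a,b-1,u,f-1)&\subseteq(a,b,u-1,f),\label{eq:inc2}\\
 (a,b-1,u,f-1)&\subseteq(a-1,b+1,u,f).\label{eq:inc3}
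\end{align}
Inclusion \eqref{eq:inc2} holds for the problems themselves, once an ordinary color whose deadline exceeds all labels is renamed as a pool color. We prove \eqref{eq:inc1} and \eqref{eq:inc3} within the induction, by comparing the lists of children of the two sides position by position. In \eqref{eq:inc1}, the children in position $a$ coincide, and those in every other position of the left list are related by \eqref{eq:inc1}. In \eqref{eq:inc3}, the children in position $a$ are $(a-1,b,u,f-1)$ on the left, and either the same set or $(a-1,b+1,u-1,f)$ on the right, so \eqref{eq:inc2} applies. If $u(i_0)\ge1$, then \eqref{eq:inc3} already follows from \eqref{eq:inc2} and \eqref{eq:inc1}. If $u(i_0)=0$, the children in every other position of the left list are related by \eqref{eq:inc3}. The three inclusions say that the children are nested.
\end{proof}

Call $\Sigma$ \emph{exact} if every $w\in\Sigma$ uses all ordinary colors, uses each color of capacity two twice, and, in kind I, uses the distinguished color a fixed number $m$ of times, where $f\le m$. For an ordinary color $A$ and any other color $c$, put
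\[
 \tau(A,c)=[\text{some label of color $c$ lies between the label of $A$ and the deadline of $A$}].
\]
The total cost $\sum_i\cost_i(w)$ is a sum over pairs of colors. The \emph{cost of a pair} counts the labels of either color at which the other color is available and has priority.

\begin{lem}\label{lem:pairs}
Let $\Sigma$ be exact. If $A$ is ordinary, then the cost of the pair $\{A,c\}$ and the statistic $\tau(A,c)$ have the same sum over $\Sigma$. The cost of a pair of pool colors depends only on their capacities, the tie-breaking order, and the relative order of their labels.
\end{lem}

\begin{proof}
Fix the labels of all colors other than $A$ and $c$, and consider the resulting nonempty fiber of $\Sigma$.

If $c$ is ordinary, the fiber has one or two elements. The sums of the cost, of $\tau(A,c)$ and of $\tau(c,A)$ are all one less than its size.

If $c$ is distinguished, let $p_0<\dots<p_m$ be the labels of the two colors. The possible positions of $A$ form an interval, limited above by the deadline and below by $f$. We have $\tau(A,c)=0$ exactly at the highest position. With $A$ at $p_j$, the cost is $[f(p_j)>m-j]$, which vanishes exactly at the lowest position. Again both sums are one less than the size of the fiber.

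If $c$ has capacity one, the cost equals $\tau(A,c)$. If $c$ has capacity two, let $p_0<p_1<p_2$ be the labels and $D$ the deadline of $A$. As $A$ runs through $p_0,p_1,p_2$, the costs are $[p_1<D],0,1$, and the values of $\tau(A,c)$ are $[p_1<D],[p_2<D],0$. The last two positions give the same exhausting label. So $p_2$ is possible exactly when $p_1$ is possible and $p_2<D$, and the sums agree.

Finally, a pool color with two uses left is always available. A pool color with one use left has priority only over other pool colors with one use left, and all such colors are available at the same labels.
\end{proof}

The point of Lemma~\ref{lem:pairs} is that the new statistics do not involve $f$.

\subsection{Compression on all levels}

From now until the end of Section~\ref{sec:basis}, fillings have codegree $d\le\delta(\mu)$. A column is \emph{irregular} if it has an ascent, and \emph{regular} otherwise. A \emph{class} is the set of all columns of a given height $h\ge2$. A class is \emph{active} if it contains an irregular column. Its \emph{range} is then the interval of levels $[h-1-j,h-1]$, where $j$ is the largest size of an ascent in the class. Below the range, each column of the class has one label per level.

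\begin{lem}\label{lem:types}
Distinct active classes have disjoint ranges. Every active class has one of the following types:
\begin{description}
\item[(S)] there is a single irregular column $B$;
\item[(P)] there are several irregular columns, and each has just one ascent, of size $1$;
\item[(X)] there are two irregular columns $B$ and $C$, with one ascent each, of sizes $2$ and $1$ respectively, and $d=3$.
\end{description}
The level word determines the ascent sets of the columns, up to permutations within classes.
\end{lem}

\begin{proof}
If classes of heights $h>h'$ are both active, the ascents of the taller one have size at most $d-1<h-h'$. So its range lies above level $h'-1$. A class with several columns has $h=2$ or $d\le3$, which gives the list of types.

For a column of height $h$, subtract $\min(h,l+1)$ from its number of entries of level at most $l$. Let $\varphi(l)$ be the sum of these differences over a class. It vanishes unless $h-1-d\le l\le h-2$, and these intervals are disjoint for distinct classes. So the level word determines $\varphi$ for each class. If the class has one column, $\varphi$ determines its ascent set. Otherwise $(\varphi(h-2),\varphi(h-3),\varphi(h-4))$ equals $(a,0,0)$ when there are $a$ ascents, all of size $1$. It equals $(1,1,0)$, $(1,1,1)$ or $(1,2,0)$ for a single irregular column with ascent sizes $\{2\}$, $\{3\}$ or $\{1,2\}$, and it equals $(2,1,0)$ in type (X). These vectors are distinct.
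\end{proof}

Fix a level word $\beta$. If it has a class of type (X), call $\beta$ and its fillings \emph{exceptional}, and write $S_\beta=S_\beta^+\sqcup S_\beta^-$ according as $B$ lies to the left or to the right of $C$. Let $S$ be one of these two sets if $\beta$ is exceptional, and $S=S_\beta$ otherwise.

By \eqref{eq:deadline} and Lemma~\ref{lem:types}, the elements of $S$ are built from the highest level downwards by solving one exact level problem on each $L_l$. An active class of height $h$ supplies the following non-ordinary colors.
\begin{itemize}
\item If it has several columns, they form a pool on level $h-1$, with capacities one and with $f$ equal to the number of regular columns in the class. The unused colors are the irregular ones.
\item In type (S), the color $B$ is distinguished on each level of the range on which it occurs.
\item In type (P), the irregular colors form a pool on level $h-2$, with capacities two.
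\item In type (X), the color $B$ is distinguished on level $h-3$. On level $h-2$ the colors $B$ and $C$ form a pool, with capacities one and two.
\end{itemize}
All other colors are ordinary. A level with only ordinary colors is of kind I with $m=0$. Ties in a pool favor the left column, except that $B$ precedes $C$ on level $h-2$ in type (X).

Define a statistic $\kappa(w)$ as a sum over levels and over pairs of colors of the level problem. A pair of pool colors contributes its cost. Any other pair $\{A,c\}$, with $A$ ordinary, contributes $\tau(A,c)$. If both colors are ordinary, we take $A$ to be the left column, with one exception: if they have equal heights and exactly one is regular, we take $A$ to be the regular one.

\begin{prop}\label{prop:levels}
We have $\sum_{e\in\Std(S)}|e|=\sum_{w\in S}\kappa(w)$.
\end{prop}

\begin{proof}
Let $S_{\ge l}$ be the set of colorings of the levels $\ge l$ that the downward construction produces. Compress $S$ on the levels below $l$. For a vector $e$ on those levels, let $S^e\subseteq S_{\ge l}$ be the set of colorings that now occur together with $e$.

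\smallskip
\noindent\emph{Claim.} Either $S^e$ is empty, or it is obtained from $S_{\ge l}$ by imposing on the problem of level $l$ a bound $f^0$ that depends only on $e$. On level $h-2$ of a class of type (X) there is one further possibility: $S^e$ is defined by requiring the smaller label of $C$ to be less than $i_1$ and the label of $B$ to be less than $i_2$, where $i_1<i_2\le\infty$ depend only on $e$.

\smallskip
The claim is trivial for $l=0$. Assume it for $l$, and extend $e$ by a vector $e'$ on $L_l$. A coloring in $S_{\ge l+1}$ belongs to $S^{(e,e')}$ exactly when $e'\in\Std(\Sigma)$, where $\Sigma$ is the bounded problem that it induces on $L_l$.

Call a label of $L_{l+1}$ \emph{extra} if a larger label of $L_{l+1}$ has the same color. Let $b(i)$ count the labels $>i$ in $L_{l+1}$ whose color is distinguished on level $l$. Let $v(i)$ count the extra labels $>i$ of the other colors. A pool color of level $l$ never occurs on level $l+1$, so
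\[
 u(i)=u_0(i)-b(i)-v(i),
\]
where $u_0$ depends only on $\beta$. There are four cases.

\emph{(a) Level $l+1$ has no repeated color and no color distinguished on level $l$.} Then $\Std(\Sigma)$ does not depend on the coloring. So $S^{(e,e')}$ is empty or all of $S_{\ge l+1}$. This case includes $l=h-2$ in types (P) and (X).

\emph{(b) Level $l$ is of kind I, its distinguished color does not occur on level $l+1$, and level $l+1$ has a repeated color.} Then \eqref{eq:ineq} is a system of upper bounds on the $v(i)$. Level $l+1$ is the lowest level of a range. In type (P), the extra labels are the exhausting labels. In the other types, they are all labels of the distinguished color of level $l+1$ except the largest. Then a bound $v(i)\le a$ with $a\ge0$ says that this color has at most $a+1$ labels greater than $i$. In both cases we obtain a bound on level $l+1$, or the empty set.

\emph{(c) Level $l$ is of kind I, and its distinguished color $B$ occurs on level $l+1$.} We may assume $f^0\le m$. Condition \eqref{eq:deadline} for $B$ turns the bound into $f=\min(f^0,m-1+b)$. Let $F^0$ be the function in \eqref{eq:ineq} formed from $f^0$ and $e'$. Since $F^0\le m-1$, we have $F=\min(F^0,m-2+b)$. With $G(i)=u_0(i)-e'_i-\rho(i)$, the system \eqref{eq:ineq} becomes
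\begin{equation}\label{eq:transfer}
 b(i)+v(i)\le G(i)+F^0(i),\qquad v(i)\le G(i)+m-2 .
\end{equation}
In type (S) we have $v=0$, so this gives a bound on level $l+1$, or the empty set.

In type (X) we have $m=2$, and $b(i)$ and $v(i)$ indicate whether the label of $B$ and the smaller label of $C$ exceed $i$. If $F^0(i)=1$, the second inequality implies the first. If $F^0(i)\le0$, the first implies the second. Since $F^0$ is weakly decreasing, we get bounds on $v(i)$ for an initial segment of $L_l$, and bounds on $b(i)+v(i)$ for the remaining $i$. Suppose that they can be satisfied. If the former are vacuous, the latter bound the exhausting labels. Otherwise the former say that the smaller label of $C$ is less than some $i_1$ in the initial segment. The latter then say that the label of $B$ is less than some $i_2>i_1$.

\emph{(d) Level $l$ is of kind II, and level $l+1$ has a repeated color.} Then $l=h'-1$ for an active class of height $h'$, and a class of height $h>h'$ has an ascent of size at least $h-h'-1\ge d-1$. This must be its only ascent. So $L_{l+1}$ has exactly one extra label. Decreasing that label increases $u$, and hence enlarges $\Std(\Sigma)$. The condition on the coloring is therefore an upper bound for the extra label, as in (b).

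\smallskip
This proves the claim. For each $e$ and each coloring of the levels above $l$, the fiber of $S^e$ is thus an exact level problem $\Sigma$. By Lemmas~\ref{lem:greedy} and~\ref{lem:pairs}, the sum of $|e'|$ over $\Std(\Sigma)$ equals the sum over $\Sigma$ of the level-$l$ part of $\kappa$.

The same holds in the further possibility of the claim. There we regard $\Sigma$ as a problem of kind I, with $C$ distinguished and with $B$ ordinary of deadline $i_2$. Only the pair $\{B,C\}$ needs comment. Its contribution to $\kappa$ is $0$ if the label of $B$ lies between those of $C$, and $1$ otherwise. As $i_1<i_2$, the middle position occurs in every nonempty fiber of the pair. So the sum over a fiber is one less than its size, as for the cost in the proof of Lemma~\ref{lem:pairs}.

Compression on the levels below $l$ is injective and does not change the letters on the levels $\ge l$. Summing over $e$ and over $l$ completes the proof.
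\end{proof}

\begin{rem}
The proof gives a direct test for membership in the basis, without listing $S_\beta$. Given $\xv^e\yv^\beta$, compute the bounds $f^0$ on the levels $0,1,2,\dots$ by (a)--(d). Then $e$ is a code exactly when no step returns the empty set. This takes time polynomial in $n$. For $d=0$ we have $f=0$ throughout, and \eqref{eq:ineq} reduces to
\[
 e_i<\#\{a\le i:\beta_a=\beta_i\}-\#\{a\le i:\beta_a=\beta_i+1\}.
\]
These are the inequalities of Chou's flag basis.
\end{rem}

\subsection{Comparison with queue inversions}

The statistic $\kappa$ compares entries on the same level, whereas $\quinv$ compares entries in the same row. The next lemma lets us pass from one to the other.

Consider two columns with entries $a_0,a_1,\dots$ and $b_0,\dots,b_{h-1}$, the first of height at least $h$. Put $a_{-1}=-\infty$, and put $a_h=\infty$ if the first column has height $h$. Let $\Omega$ be the set of their fillings by a fixed set of labels with prescribed ascent sets, where we require $a_0<\dots<a_h$. For $0\le g\le h$, let $G_g$ be the open interval $(a_{g-1},a_g)$. A \emph{path} is a sequence $\pi_0,\dots,\pi_{h-1}$ in $\{0,\dots,h\}$ with $\pi_r-\pi_{r-1}\in\{0,1\}$.

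\begin{lem}[sliding]\label{lem:slide}
The number
\[
 T(\pi)=\sum_{\Omega}\#\{g: b_r\in G_g\text{ for some $r$ with }\pi_r=g\}
\]
is the same for all paths such that $\pi_r=\pi_{r-1}$ only when the second column has an ascent in row $r$.
\end{lem}

\begin{proof}
Let $U(r,g)$ count the fillings in $\Omega$ with $b_r\in G_g$. For $0<r<h$, count the fillings that have $b_{r-1}>b_r$, with both entries in $G_g$, and that obey all the other prescribed comparisons. Let $W(r,g)$ be this count if an ascent is prescribed in row $r$, and its negative otherwise. Set $W(0,g)=W(h,g)=0$. The entries of a decreasing run that lie in a given interval are consecutive, so
\begin{equation}\label{eq:T}
 T(\pi)=\sum_rU(r,\pi_r)-\sum_{r:\ \pi_{r-1}=\pi_r}W(r,\pi_r).
\end{equation}
Use \eqref{eq:T} to define $T$ on all paths. We claim that
\begin{equation}\label{eq:UW}
 U(r,g)-W(r,g)=U(r,g+1)-W(r+1,g+1)\qquad(0\le r<h,\ 0\le g<h).
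\end{equation}

Allow the comparisons in rows $r$ and $r+1$ of the second column to be left free, the corresponding $W$ then being $0$. Suppose first that each of the two is free or an ascent. The left side of \eqref{eq:UW} counts the fillings with $b_r\in G_g$ and, if row $r$ is an ascent, $b_{r-1}>a_g$. The right side counts those with $b_r\in G_{g+1}$ and, if row $r+1$ is an ascent, $b_{r+1}<a_g$. Exchanging $b_r$ and $a_g$ is a bijection between these sets. In general, each of the four terms takes at a descent its value at a free comparison minus its value at an ascent. This proves \eqref{eq:UW}.

If $\pi_0=g<h$, let $r$ be the last index with $\pi_r=g$, and increase $\pi_r$ by one. The result is a path, and by \eqref{eq:UW} it has the same value of $T$. Repeating this step leads to the constant path $h$.
\end{proof}

\begin{prop}\label{prop:count}
Summing over the fillings of codegree $d\le\delta(\mu)$, we have
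\[
 \sum_\sigma\Big(\kappa(\sigma)+\tfrac12[\sigma\text{ is exceptional}]\Big)=\sum_\sigma\quinv(\sigma).
\]
\end{prop}

\begin{proof}
Both sides are sums over pairs of columns $c<c'$, once the term $\frac12$ is assigned to the pair $\{B,C\}$ of type (X). Fix $c<c'$, the entries of the other columns, and the ascent sets of $c$ and $c'$. Put $h=h_{c'}$.

\emph{Case 1: column $c$ has no ascent in rows $1,\dots,h$.} The pair contributes $\tau(c,c')$ on each level where $c'$ occurs, and nothing elsewhere. This is also its cost when both colors lie in the pool of level $h-1$, if we read the deadline as $\infty$. Apply Lemma~\ref{lem:slide} with $c$ as the first column. The total for $\kappa$ is $T(\pi)$ with $\pi_r$ one more than the level of $\sigma_{c',r}$. The total for $\quinv$ is $T(\pi)$ with $\pi_r=r+1$. So they agree.

\emph{Case 2: $h_c>h$, and column $c$ has an ascent in one of the rows $1,\dots,h$.} Either $h=1$, or this ascent has size at least $h_c-h\ge d$. In both cases the ascent is in row $h$, and both columns increase on the rows below $h$. For $r<h-1$, the contribution of level $r$ to $\kappa$ equals that of row $r$ to $\quinv$. For $r=h-1$, these contributions are respectively
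\[
 1-[\sigma_{c,h}<\sigma_{c,h-1}<\sigma_{c',h-1}]\qquad\text{and}\qquad1-[\sigma_{c,h}<\sigma_{c',h-1}<\sigma_{c,h-1}].
\]
Exchanging the two columns on the rows below $h$ shows that their totals agree.

\emph{Case 3: $h_c=h$, column $c$ has $a\ge1$ ascents, and $c'$ is regular.} The pair contributes $1$ to $\kappa$ on level $h-1$, and $\tau(c',c)$ on the lower levels. Regrouping \eqref{eq:quinv}, with $\sigma_{c',-1}=-\infty$, gives
\[
 \quinv_{c,c'}(\sigma)=a+\sum_r[\sigma_{c',r-1}<\sigma_{c,r}<\sigma_{c',r}].
\]
Apply Lemma~\ref{lem:slide} with $c'$ as the first column. The totals agree if $a=1$. The only other possibility is that $d=3$ and the ascents have sizes $1$ and $2$. The total for $\quinv$ then exceeds that for $\kappa$ by the number $E$ of such fillings of the two columns.

\emph{Case 4: $h_c=h$, and each column has one ascent, of size $1$.} The two statistics agree below level and row $h-2$. Add the remaining contributions of a filling and of the filling with the two columns exchanged. For both statistics the result is $3$ if the two largest entries of the top two rows lie in one column, and $2$ otherwise.

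\emph{Case 5: the two columns are $B$ and $C$ of type (X).} We treat both orders of $B$ and $C$ together, and show that the left side exceeds the right side by $E$. This cancels the discrepancy of Case 3.

The statistics agree below level and row $h-3$. Reading upwards, let the top three entries be $\xi,p,p'$ in $B$ and $\eta,v,v'$ in $C$. Thus $\xi>p<p'$ and $\eta<v>v'$. Summed over the two orders, the remaining contributions to the left and right sides are respectively
\begin{gather*}
 3-2[v'<p'<v]+2[\eta<\xi<v]+2[\eta<p<v<\xi],\\
 3+[p<v<p']-[v'<p<v]+[\eta<\xi<v]-[p<\eta<\xi].
\end{gather*}
Replace the labels by real numbers in $[0,1]$, so that each filling becomes a simplex of volume $1/(2h)!$. Integrating the difference over $p'$ and $v'$ gives
\[
 -[p<v](v-p)+(1-p)v\big([\eta<\xi<v]+2[\eta<p<v<\xi]+[p<\eta<\xi]\big)
\]
on the region $p<\xi$, $v>\eta$. The lower rows contribute a weight that is symmetric in $\xi$ and $\eta$. So fix $\xi_1<\xi_2$, and add the integrands for $(\xi,\eta)=(\xi_1,\xi_2)$ and $(\xi_2,\xi_1)$. The sum is
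\[
 \begin{cases}
 2p(1-v)&\text{if }p<\xi_1<\xi_2<v,\\
 p(1-v)&\text{if }p<\xi_1<v<\xi_2\text{ or }\xi_1<p<\xi_2<v,\\
 p(1-v)+v(1-p)&\text{if }\xi_1<p<v<\xi_2,
 \end{cases}
\]
and zero elsewhere. Its integral is the integral of $p(1-v)$ over $\{p<\xi_1,\,v>\xi_2\}$ plus the integral of $p(1-v)$ over $\{p<\xi_2,\,v>\xi_1\}$. Now $p(1-v)$ is the area of $\{p'<p,\,v'>v\}$. So the excess counts the fillings with $\xi>p>p'$ and $\eta<v<v'$, and there are $E$ of these.
\end{proof}

\subsection{Proof of the basis theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A} and of the first half of Theorem~\ref{thm:B}]
Under the hypotheses of Theorem~\ref{thm:A}, no filling of codegree $d$ is exceptional. The $\Phi(\mathfrak m_\sigma)$ are independent by Theorem~\ref{thm:CM} and Lemma~\ref{lem:triangular}. Their $\xv$-degrees add up to $\sum_\sigma\quinv(\sigma)$ by Propositions~\ref{prop:levels} and~\ref{prop:count}. Corollary~\ref{cor:criterion} now proves Theorem~\ref{thm:A}.

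In the remaining case $d=3$, keep the $\mathfrak m_\sigma$ for the fillings that are not exceptional. For an exceptional $\beta$ whose active class has height $h$, put $\ell=\sum_{i\in L_{h-2}}x_i$ and take
\begin{equation}\label{eq:exceptional}
 \xv^e\yv^\beta\quad\text{and}\quad\ell\,\xv^e\yv^\beta,\qquad e\in\Std(S_\beta^+).
\end{equation}
Fix a coloring of the levels $\ge h-1$. The fibers of $S_\beta^+$ and $S_\beta^-$ over it differ by exchanging two colors, so they have the same compression. By case (a) in the proof of Proposition~\ref{prop:levels}, this compression does not depend on the coloring that was fixed. The form $\ell$ is constant on each of the two fibers, and its two values differ. Hence the $\xv$-parts of \eqref{eq:exceptional} form a basis of the functions on $S_\beta$. By Proposition~\ref{prop:levels}, their degrees add up to $\sum_{w\in S_\beta}(\kappa(w)+\frac12)$. As before, we obtain a basis of $V_\mu^{[N-3]}$. By multilinearity of the determinant, each occurrence of $\ell$ can be replaced by one of its terms, which gives a shuffle basis of monomials.
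\end{proof}

\begin{rem}
The basis of Theorem~\ref{thm:A} is a $\Z$-basis of the lattice that all monomials span in $V_\mu^{[N-d]}$. Indeed, Theorem~\ref{thm:CM} holds over every field, and the straightening in Lemma~\ref{lem:triangular} is integral. So the coefficients of a monomial in the basis $\Phi(\mathfrak m_\sigma)$ lie in the ring obtained from $\Z[\alpha]$ by inverting the differences $\alpha_c-\alpha_{c'}$. They also lie in $P$, and hence in $\Z[\alpha]$ by Gauss's lemma. Now set $\alpha=0$.
\end{rem}

\section{The obstruction below the threshold}\label{sec:sharp}

\subsection{The shape \texorpdfstring{$(2,2,1)$}{(2,2,1)}}

For a partition $\nu$, let $\int_\nu$ be the linear functional that sends a monomial to its coefficient in $\Delta_\nu$. It is proportional to the constant term of $F(\partial\xv,\partial\yv)\Delta_\nu$, so it is defined on $V_\nu$.

\begin{lem}\label{lem:core}
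The polynomial
\[
 Q_0=(x_4-x_5)y_4y_5+x_5\,e_2(y_1,y_2,y_3,y_5)-x_4\,e_2(y_1,y_2,y_3,y_4)
\]
satisfies $y_4Q_0=y_5Q_0=0$ in $V_{(2,2,1)}$, and $\int_{(2,2,1)}(x_2-x_3)y_2y_3Q_0\ne0$. In $V_{(2,2,2)}$, the polynomial $x_6y_6^2Q_0$ has the same two properties and is also killed by $y_6$.
\end{lem}

\begin{proof}
The elementary symmetric polynomials in $y_1,\dots,y_5$ vanish in $V_{(2,2,1)}$. Hence, in this ring,
\[
 Q_0=(x_4-x_5)y_4y_5+x_5y_4^2-x_4y_5^2 .
\]
Since $x_4y_4^2=y_4^3=0$, we get $y_4Q_0=-(x_5y_5y_4^2+x_4y_4y_5^2)$. These two monomials place the labels $4$ and $5$ in the two corners of the diagram in opposite orders, so their sum kills $\Delta_{(2,2,1)}$. Exchanging $4$ and $5$ gives $y_5Q_0=0$. In the integral, the first summand of $Q_0$ contributes nothing, and the other two contribute four terms of the same sign. For the last assertion, note that $x_6y_6^2$ sends $\Delta_{(2,2,2)}$ to a nonzero multiple of $\Delta_{(2,2,1)}$.
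\end{proof}

\subsection{Two columns}

\begin{lem}\label{lem:twocol}
Let $\nu$ have two columns, of heights $h+g$ and $h$. Suppose that $g\ge1$, $h\ge2$ and $d=g+1$, or that $g=0$, $h\ge3$ and $d=4$. Then there are a word $\beta$ with sum $n(\nu)-d$ and labels $a,b$ such that $w_a=w_b$ for all $w\in S_\beta$, but
\[
 (x_a-x_b)\yv^\beta\notin\sum_{\gamma\prec\beta}\C[\xv]\,\yv^\gamma\qquad\text{in }V_\nu .
\]
\end{lem}

\begin{proof}
Put $l=h-2$ if $g\ge1$, and $l=h-3$ if $g=0$. Divide $\nu$ into the \emph{bottom} rows $0,\dots,l-1$, the \emph{core} rows $l,l+1,l+2$, and the remaining \emph{top} cells. The core has shape $(2,2,1)$ or $(2,2,2)$. Divide the labels into consecutive blocks of the same sizes, and write $\bar1<\bar2<\cdots$ for the core labels.

Define $\beta$ as follows. The bottom labels get the levels $0,0,1,1,\dots$ in increasing order. The labels $a=\bar2$ and $b=\bar3$ get level $l+1$, and the other core labels get level $l$. The top labels get the levels $l+2,l+3,\dots$ in increasing order. The sum of $\beta$ is $n(\nu)-d$. The only label of level $l$ smaller than $a$ or $b$ is $\bar1$, so \eqref{eq:deadline} forces $w_a=w_{\bar1}=w_b$.

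Let $Q$ be the product of $x_2x_4\cdots x_{2l}$, the polynomial of Lemma~\ref{lem:core} in the core variables, and the $y_i$ of the top labels. Suppose that $\gamma$ agrees with $\beta$ outside the core and is at least $l$ on it. Then the $\yv$-exponents of $\xv^e\yv^\gamma Q$ confine each block of labels to its own part of the diagram, so the integral factors over the three parts. In particular, $\int_\nu(x_a-x_b)\yv^\beta Q\ne0$ by Lemma~\ref{lem:core}. It suffices to prove that $\int_\nu\xv^e\yv^\gamma Q=0$ for all $e$ and all $\gamma\prec\beta$.

Suppose not. Then some monomial of $Q$ has a $\yv$-exponent $\zeta$ such that $\gamma+\zeta$ lists the row indices of the cells of $\nu$. The nonzero entries of $\zeta$ are $g+1$ ones if $g\ge1$, and $2,1,1$ if $g=0$. By the rearrangement inequality, $\|\gamma\|$ is smallest exactly when $\zeta$ and the row indices are similarly ordered. In that case $\gamma$ is a rearrangement of $\beta$. Since $\gamma\prec\beta$, this case must hold, and $s_j(\gamma)\ge s_j(\beta)$ for all $j$.

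For $j\ne l+1$, the set $\{i:\beta_i\ge j\}$ consists of the largest labels, so it equals $\{i:\gamma_i\ge j\}$. Hence $\gamma$ differs from $\beta$ only in the choice of the two core labels of level $l+1$. As $s_{l+1}(\gamma)>s_{l+1}(\beta)$, one of them is larger than $\bar3$. The core factor of the integral then vanishes by Lemma~\ref{lem:core}, a contradiction.
\end{proof}

\subsection{Proof of the threshold theorem}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:B}]
Put $d=\delta(\mu)+1$, and suppose that $V_\mu^{[N-d]}$ has a shuffle basis. By multilinearity we may take the $f_\sigma$ to be monomials. By Proposition~\ref{prop:free} and the graded Nakayama lemma, this basis is also a $P$-basis of $M_\mu^{[N-d]}$.

Let $\beta$ be any word with sum $N-d$. By Lemma~\ref{lem:triangular} and a dimension count, the basis elements with $\lev(\sigma)\prec\beta$ have the same $K$-span as the $\langle w,\gamma\rangle$ with $\gamma\prec\beta$ and $w\in S_\gamma$. If $f\in P[\xv]$ vanishes at $\alpha_w$ for all $w\in S_\beta$, then $\Phi(f\yv^\beta)$ lies in this span. Its expansion over $P$ therefore involves only those basis elements, and so
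\begin{equation}\label{eq:lower}
 f\yv^\beta\in\sum_{\gamma\prec\beta}P[\xv]\,\yv^\gamma\qquad\text{in }M_\mu .
\end{equation}

Choose two columns $c,c'$ that attain the minimum in the definition of $\delta(\mu)$. They form a shape $\nu\vdash n'$ to which Lemma~\ref{lem:twocol} applies, with this value of $d$. Let $\beta',a,b$ be the data it provides. Fill the other columns increasingly with the labels greater than $n'$, and let $w''$ and $\beta''$ be the resulting coloring and levels. Apply \eqref{eq:lower} to $\beta=(\beta',\beta'')$ and
\[
 f=(x_a-x_b)\chi,\qquad\chi=\prod_{i>n'}\ \prod_{j\in[k],\,j\ne w''_i}(x_i-\alpha_j).
\]

Keep only the summands whose colorings extend $w''$. In these, take the coefficient of the top class $\yv^{\beta''}$ of the coinvariant algebras of the other columns. A word $\gamma=(\gamma',\gamma'')$ contributes only if $\gamma''$ rearranges $\beta''$ within each of those columns. Then $\|\gamma''\|=\|\beta''\|$ and $s_j(\gamma'')\le s_j(\beta'')$ for all $j$, so $\gamma\prec\beta$ implies $\gamma'\prec\beta'$. We conclude that
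\[
 \chi(\alpha_{w''})\,(x_a-x_b)\yv^{\beta'}\in\sum_{\gamma'\prec\beta'}P[x_1,\dots,x_{n'}]\,\yv^{\gamma'}\qquad\text{in }P\otimes_{\C[\alpha_c,\alpha_{c'}]}M_\nu .
\]
Specialize $\alpha_c=\alpha_{c'}=0$, and give the other $\alpha_j$ distinct nonzero values. The factor $\chi(\alpha_{w''})$ stays nonzero, and the module becomes $V_\nu$ by Proposition~\ref{prop:free}. This contradicts Lemma~\ref{lem:twocol}.
\end{proof}

\section{Future directions}

The positive half of Theorem~\ref{thm:B} is constructive except for its last step.

\begin{problem}
For exceptional level words, find an explicit rule that replaces \eqref{eq:exceptional} by monomials.
\end{problem}

Below the threshold, the monomials $\mathfrak m_\sigma$ remain independent in $M_\mu$ by Lemma~\ref{lem:triangular}. What fails in codegree $\delta(\mu)+1$ is that their total degree is too large. Corollary~\ref{cor:criterion} applies to any choice of $\yv$-parts, so it remains available for other candidates.

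\begin{problem}
Find a replacement for $\lev(\sigma)$ that gives monomial bases below the threshold. A first test is the component $V_\mu^{[N-2]}$ of a large staircase, for which $\delta(\mu)=1$.
\end{problem}

\end{document}
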